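\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ass}{Assumption}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\sumf}{\sideset{}{'}\sum_{f}}
\title{A short proof of the limit formula for the difference of logarithms of two symmetric power $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Matsumoto and Umegaki showed, under GRH, that the difference of the logarithms of two symmetric power $L$-functions at a point $\sigma>1/2$ has a limiting density in the level aspect. We give a short proof in which no Euler product or Dirichlet series is truncated. The moment generating function is computed far to the right by Petersson's formula, and Hadamard's three circles theorem carries the result to $\sigma$.
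\end{abstract}

\section{Introduction and the statement of the main result.}

Fix a weight $k\in\{2,4,6,8,10,14\}$. Let $N=q^m$ be a power of a prime $q$, and let
\[
f(z)=\sum_{n=1}^{\infty}\lambda_f(n)n^{(k-1)/2}e^{2\pi inz},\qquad \lambda_f(1)=1,
\]
be a primitive form of weight $k$ for $\Gamma_0(N)$. Write $\mathbb{P}$ for the set of primes and $\mathbb{P}(q)=\mathbb{P}\setminus\{q\}$. The function $\lambda_f$ is multiplicative, and $|\lambda_f(q)|\le 1$ (see \cite[Theorem 4.6.17]{miyake}). By Deligne's theorem, for each $p\ne q$ there is a real number $\theta_f(p)$ such that
\begin{equation}\label{hecke}
\lambda_f(p^{\ell})=\sum_{h=0}^{\ell}e^{i(\ell-2h)\theta_f(p)}\qquad(\ell\ge0).
\end{equation}
For an integer $\gamma\ge1$ and $\Re s>1$, put
\begin{align*}
L_{\mathbb{P}(q)}(\Sym_f^{\gamma},s)&=\prod_{p\ne q}\prod_{h=0}^{\gamma}\bigl(1-e^{i(\gamma-2h)\theta_f(p)}p^{-s}\bigr)^{-1},\\
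L(\Sym_f^{\gamma},s)&=\bigl(1-\lambda_f(q)^{\gamma}q^{-s}\bigr)^{-1}L_{\mathbb{P}(q)}(\Sym_f^{\gamma},s).
\end{align*}
Their logarithms are defined by summing the principal logarithms of the factors. We work under the two hypotheses of Matsumoto and Umegaki \cite{mu}, for all primitive forms of the levels under consideration.

\begin{ass}\label{bound}
$L(\Sym_f^{\gamma},s)$ extends holomorphically to $\Re s>1/2$, and is $O(N(|\Im s|+2))$ for $1/2<\Re s\le2$, uniformly in $f$ and $N$.
\end{ass}

\begin{ass}[GRH]\label{grh}
$L(\Sym_f^{\gamma},s)\neq0$ for $1/2<\Re s\le1$.
\end{ass}

The factor $1-\lambda_f(q)^{\gamma}q^{-s}$ has no zero in $\Re s>1/2$, so under these hypotheses $\log L_{\mathbb{P}(q)}(\Sym_f^{\gamma},s)$ is holomorphic there. For $\nu\ge1$ and $\mu=\nu+2$, we study
\[
D_f(s)=\log L_{\mathbb{P}(q)}(\Sym_f^{\mu},s)-\log L_{\mathbb{P}(q)}(\Sym_f^{\nu},s).
\]
Averages are taken with the positive weights
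\[
\sumf A_f=\frac{\Gamma(k-1)}{(4\pi)^{k-1}(1-C_q(m))}\sum_f\frac{A_f}{\langle f,f\rangle},
\]
where $f$ runs over the primitive forms of weight $k$ and level $N$, and $C_q(m)$ is $0$, $q/(q^2-1)$ or $1/q$ according as $m=1$, $m=2$ or $m\ge3$.

To describe the density, define $d_z(n)$ by $\zeta(s)^z=\sum_n d_z(n)n^{-s}$. For $\mathcal{P}=\mathbb{P}$ or $\mathbb{P}(q)$, put
\begin{equation}\label{defM}
F_{\mathcal{P}}(z,s)=\sum_{\substack{n\ge1\\ p\mid n\Rightarrow p\in\mathcal{P}}}\frac{d_z(n)^2}{n^{2s}},
\qquad
\mathcal{M}_{\sigma,\mathcal{P}}(u)=\int_{\mathbb{R}}F_{\mathcal{P}}(ix,\sigma)e^{-ixu}\frac{dx}{\sqrt{2\pi}}.
\end{equation}

\begin{thm}\label{main}
Let $\nu\ge1$, $\mu=\nu+2$ and $\sigma>1/2$. Let $N=q^m$ tend to infinity through levels for which Assumptions \ref{bound} and \ref{grh} hold with $\gamma=\mu,\nu$, in one of the following ways:
\begin{itemize}
\item[\rm(prime)] $q\to\infty$, in which case we put $\mathcal{P}=\mathbb{P}$;
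\item[\rm(power)] $q$ is fixed and $m\to\infty$, in which case we put $\mathcal{P}=\mathbb{P}(q)$.
\end{itemize}
Then $\mathcal{M}_{\sigma,\mathcal{P}}$ is continuous and non-negative, and
\[
\lim_{N\to\infty}\sumf\Psi(D_f(\sigma))=\int_{\mathbb{R}}\mathcal{M}_{\sigma,\mathcal{P}}(u)\Psi(u)\frac{du}{\sqrt{2\pi}}
\]
for every bounded function $\Psi:\mathbb{R}\to\mathbb{C}$ which is continuous almost everywhere.
\end{thm}

This is the main theorem of \cite{mu}, the two cases being the averages $\mathrm{Avg}_{\mathrm{prime}}$ and $\mathrm{Avg}_{\mathrm{power}}$ of that paper. We do not need its requirement that $m$ be fixed in the first case, nor its requirement that $q>4^{\mu}$ in the second case when $\sigma\le1$.

\begin{rem}
Two points in the wording of \cite{mu} cannot be taken literally. Theorem \ref{main} reads both as in the later paper \cite{lmmu}, and these readings are forced.

First, \cite{mu} builds its density from the primes in $\mathbb{P}(q)$, but writes the same symbol $\mathcal{M}_{\sigma}$ for both averages. The two densities are different. Indeed $F_{\mathbb{P}}(1,\sigma)=\zeta(2\sigma)$, while $F_{\mathbb{P}(q)}(1,\sigma)=(1-q^{-2\sigma})\zeta(2\sigma)$. So these entire functions of $z$ cannot agree on the imaginary axis.

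Secondly, \cite{mu} allows $\Psi$ to be bounded and continuous, or a compactly supported characteristic function. The latter must be understood to be Riemann integrable, and then both classes are covered by Theorem \ref{main}. Arbitrary compact sets cannot be allowed: the values $D_f(\sigma)$ form a countable set, so some compact set of positive limiting mass contains none of them.
\end{rem}

Limit formulas of this kind go back to Bohr and Jessen \cite{bj} for $\log\zeta$. Ihara and Matsumoto \cite{im1,im2} proved them for Dirichlet $L$-functions. In the level aspect, besides \cite{mu}, Lebacque and Zykin \cite{lz} computed the complex moments of $L(f,s)$ under GRH, Mine \cite{mine} obtained the density for $\log L(f,s)$ unconditionally, and Lebacque, Matsumoto, Mine and Umegaki \cite{lmmu} treated the symmetric square under GRH. These works enter the critical strip by approximating with a truncated product or series. In \cite{mu} this takes an equidistribution lemma for finite Euler products, a Mellin transform approximation of $\log L$, a mean square bound for the tail, and a long estimate for Euler products of growing length.

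The proof below has none of these steps. The average of $e^{zD_f(s)}$, minus its expected value, is a holomorphic function of $s$. It is $O(N^{-1})$ on a small disc far to the right, and $O(N^{C|z|})$ on a large concentric disc containing $\sigma$. For small $z$ it therefore tends to zero at $\sigma$, and small $z$ suffice to determine the limit law.

\begin{rem}
The individual tools are old. Combining the Borel--Carath\'eodory and three circles theorems is Littlewood's way of deducing the Lindel\"of hypothesis from the Riemann hypothesis \cite[\S14.2]{tit2}. Convexity theorems were applied to mean values over a family by Heath-Brown \cite{hb}. The series $F_{\mathcal{P}}$ occurs in \cite{im2}. Expansions of complex powers in Hecke eigenvalues, as in Lemma \ref{right}, occur in \cite{cm,lz}. The passage from small $z$ to the characteristic function is the principle behind Curtiss's theorem \cite{curtiss}. What we add is to apply three circles to the error term of the moment generating function.
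\end{rem}

Section 2 collects the results we quote. Section 3 shows that the integral in \eqref{defM} converges. The key lemma is stated in Section 4 and proved in Sections 4 and 5, and Section 6 deduces the theorem. Implied constants may depend on $k$, $\mu$, $\sigma$ and the constant in Assumption \ref{bound}, but not on $f$, $q$ or $m$.

\section{Preparations.}

As in \cite{mu}, the arithmetic input is Petersson's formula for primitive forms, due to Ichihara \cite[Lemma 3]{ichihara}. For our weights $k$ and for $q\nmid n$, it states that $\sum'_f\lambda_f(n)-\delta_{1,n}$ is $O(n^{(k-1)/2}q^{-k+1/2})$ if $m=1$, and $O(n^{(k-1)/2}q^{-m-(m-1)(k-3/2)})$ if $m\ge2$. We need only the consequence
\begin{equation}\label{P}
\sumf\lambda_f(n)=\delta_{1,n}+O\bigl(n^{(k-1)/2}N^{-1}\bigr)\qquad(q\nmid n).
\end{equation}
In particular $\sum'_f1=1+O(N^{-1})$.

We use two classical inequalities \cite[\S5.3, \S5.5]{tit1}. Let $H$ be holomorphic on $|s-c|\le R'$, let $M(\rho)=\max_{|s-c|\le\rho}|H(s)|$, and let $1<r<R<R'$. The Borel--Carath\'eodory inequality is
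\begin{equation}\label{BC}
M(R)\le\frac{2R}{R'-R}\max_{|s-c|=R'}\Re H(s)+\frac{R'+R}{R'-R}|H(c)|,
\end{equation}
and the three circles inequality is
\begin{equation}\label{three}
M(r)\le M(1)^{\kappa}M(R)^{1-\kappa},\qquad \kappa=\frac{\log(R/r)}{\log R}\in(0,1).
\end{equation}

The function $d_z$ is multiplicative, with $d_z(p^j)=z(z+1)\cdots(z+j-1)/j!$. Hence $|d_z(n)|\le d_{\ell}(n)\ll_{\ell,\varepsilon}n^{\varepsilon}$ when $|z|\le\ell\in\mathbb{N}$, and
\begin{equation}\label{dz}
|d_z(n)|\le1\qquad(|z|\le1).
\end{equation}
Thus $F_{\mathcal{P}}(z,s)$ converges absolutely and is holomorphic for $z\in\mathbb{C}$ and $\Re s>1/2$.

For real $\theta$ and $|w|<1$, put
\[
g(\theta,w)=-\mathrm{Log}(1-e^{i\theta}w)-\mathrm{Log}(1-e^{-i\theta}w).
\]
Multiplying two binomial series and using the symmetry between $h$ and $j$, we get, for any prime $p$,
\begin{equation}\label{local}
e^{zg(\theta,w)}=\sum_{h,j\ge0}d_z(p^h)d_z(p^j)\cos((h-j)\theta)\,w^{h+j}.
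\end{equation}
Since $\mu=\nu+2$, all the Euler factors in $D_f$ cancel except the two extreme ones at each prime:
\begin{equation}\label{D}
D_f(s)=\sum_{p\ne q}g(\mu\theta_f(p),p^{-s})\qquad(\Re s>1).
\end{equation}
This is real for real $s>1$. By the identity theorem, $D_f(\sigma)$ is real for all $\sigma>1/2$.

\section{The density function.}

\begin{prop}\label{L1}
For $\sigma>1/2$, the function $x\mapsto F_{\mathcal{P}}(ix,\sigma)$ is integrable on $\mathbb{R}$.
\end{prop}

\begin{proof}
Integrating \eqref{local} over $\theta$ leaves only the terms with $h=j$. Hence the Euler product of $F_{\mathcal{P}}$ reads
\[
F_{\mathcal{P}}(ix,\sigma)=\prod_{p\in\mathcal{P}}\varphi_p(x),\qquad
\varphi_p(x)=\frac1\pi\int_0^{\pi}e^{ixg(\theta,p^{-\sigma})}d\theta=\frac1\pi\int_{-1}^{1}\frac{e^{ixu(t)}}{\sqrt{1-t^2}}\,dt,
\]
where $u(t)=-\log(1-2tp^{-\sigma}+p^{-2\sigma})$ is real. In particular $|\varphi_p|\le1$.

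The derivative $u'$ is continuous and positive on $[-1,1]$, and $(1-t^2)^{-1/2}$ lies in $L^{3/2}(-1,1)$. Taking $u$ as the variable of integration, we see that $\varphi_p$ is the Fourier transform of a function in $L^{3/2}(\mathbb{R})$. By the Hausdorff--Young inequality, $\varphi_p\in L^3(\mathbb{R})$. For any three distinct primes in $\mathcal{P}$ we have $|F_{\mathcal{P}}(ix,\sigma)|\le|\varphi_{p_1}\varphi_{p_2}\varphi_{p_3}(x)|$, which is integrable by H\"older's inequality.
\end{proof}

The factor $\varphi_p$ is the function $\widetilde{\mathcal{M}}_{\sigma,p}$ of \cite{mu}, so \eqref{defM} is the density constructed there.

\section{The key lemma.}

\begin{lem}\label{key}
Under the hypotheses of Theorem \ref{main}, for every real $x$,
\[
\lim_{N\to\infty}\sumf e^{ixD_f(\sigma)}=F_{\mathcal{P}}(ix,\sigma).
\]
\end{lem}

To prove this, consider the error term
\[
\Delta_N(z,s)=\sumf e^{zD_f(s)}-F_{\mathbb{P}(q)}(z,s),
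\]
which is holomorphic in $\Re s>1/2$. We first estimate it far to the right, where \eqref{P} can be applied term by term.

\begin{lem}\label{right}
Uniformly for $|z|\le1$ and $\Re s\ge\mu k$, we have $\Delta_N(z,s)\ll N^{-1}$.
\end{lem}

\begin{proof}
By \eqref{local} and \eqref{D}, we have the absolutely convergent expansion
\[
e^{zD_f(s)}=\sum_{\substack{a,b\ge1\\ q\nmid ab}}\frac{d_z(a)d_z(b)}{(ab)^s}\,c_f(a,b),\qquad
c_f(a,b)=\prod_{p\mid ab}\cos(\mu r_p\theta_f(p)),
\]
where $r_p=|\mathrm{ord}_p(a/b)|$. Clearly $c_f(a,a)=1$. If $r_p\ge1$, then \eqref{hecke} gives
\[
\cos(\mu r_p\theta_f(p))=\tfrac12\bigl(\lambda_f(p^{\mu r_p})-\lambda_f(p^{\mu r_p-2})\bigr),
\]
and both exponents are positive because $\mu\ge3$. So for $a\ne b$, multiplying out shows that $c_f(a,b)$ is an arithmetic mean of terms $\pm\lambda_f(n)$ with $n>1$ and $n\mid(ab)^{\mu}$, where the signs and the integers $n$ do not depend on $f$. In either case \eqref{P} yields
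\[
\sumf c_f(a,b)=\delta_{a,b}+O\bigl((ab)^{\mu(k-1)/2}N^{-1}\bigr).
\]
The main terms sum to $F_{\mathbb{P}(q)}(z,s)$. By \eqref{dz}, the errors sum to
\[
O\Bigl(N^{-1}\sum_{a,b\ge1}(ab)^{-\mu(k+1)/2}\Bigr)=O(N^{-1}).\qedhere
\]
\end{proof}

\section{Proof of the key lemma under GRH.}

\begin{lem}\label{small}
There is $\eta\in(0,1)$, independent of $N$, such that $\Delta_N(z,\sigma)\ll N^{-\eta}$ uniformly for $|z|\le\eta$.
\end{lem}

\begin{proof}
Put $r=\mu k+1$ and $c=\sigma+r$. Since $\sigma>1/2$, we can fix radii with
\[
1<r<R<R'<c-\tfrac12 .
\]
The disc $|s-c|\le1$ lies in $\Re s\ge\mu k$, the circle $|s-c|=r$ passes through $\sigma$, and the disc $|s-c|\le R'$ lies in $\Re s>1/2$.

Let $\gamma=\mu$ or $\nu$. On the largest disc we have $L_{\mathbb{P}(q)}(\Sym_f^{\gamma},s)\ll N$. For $\Re s\le2$ this follows from Assumption \ref{bound} and $|1-\lambda_f(q)^{\gamma}q^{-s}|\le2$, and for $\Re s>2$ from the Euler product. Thus the holomorphic function $H(s)=\log L_{\mathbb{P}(q)}(\Sym_f^{\gamma},s)$ satisfies $\Re H\le\log N+O(1)$ on that disc. Also $|H(c)|\le(\gamma+1)\log\zeta(c)$. Applying \eqref{BC} for both values of $\gamma$, we obtain a constant $C>0$ such that
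\[
|D_f(s)|\le C\log N\qquad(|s-c|\le R).
\]

Now let $|z|\le1$. By the last inequality and \eqref{dz},
\[
|\Delta_N(z,s)|\le N^{C|z|}\sumf1+\zeta(2c-2R)\ll N^{C|z|}\qquad(|s-c|\le R).
\]
On the other hand, $\Delta_N(z,s)\ll N^{-1}$ for $|s-c|\le1$ by Lemma \ref{right}. Therefore \eqref{three} gives
\[
\Delta_N(z,\sigma)\ll N^{-\kappa+C|z|},
\]
and we may take $\eta=\kappa/(C+1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Let $G_N(z)=\sum'_f e^{zD_f(\sigma)}$, an entire function of $z$. For $|z|\le\eta$, \eqref{dz} gives $|F_{\mathbb{P}}(z,\sigma)-F_{\mathbb{P}(q)}(z,\sigma)|\le q^{-2\sigma}\zeta(2\sigma)$. Hence, in both cases of Theorem \ref{main}, Lemma \ref{small} shows that
\[
G_N(z)\to F_{\mathcal{P}}(z,\sigma)\qquad(|z|\le\eta).
\]
Since the weights are positive and $D_f(\sigma)$ is real,
\[
|G_N(z)|\le G_N(\eta)+G_N(-\eta)\ll1\qquad(|\Re z|<\eta).
\]
By Vitali's theorem \cite[\S5.21]{tit1}, a uniformly bounded sequence of holomorphic functions on a domain which converges on a disc converges locally uniformly on the whole domain. So $G_N$ converges on the strip $|\Re z|<\eta$, and by the identity theorem the limit is $F_{\mathcal{P}}(z,\sigma)$. The strip contains the imaginary axis.
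\end{proof}

\section{Completion of the proof of Theorem \ref{main}.}

We have $G_N(0)=1+O(N^{-1})$. For large $N$, let $W_N$ be the probability measure on $\mathbb{R}$ defined by
\[
\int_{\mathbb{R}}\Psi\,dW_N=\frac{1}{G_N(0)}\sumf\Psi(D_f(\sigma)).
\]
By Lemma \ref{key}, its characteristic function tends pointwise to the continuous function $F_{\mathcal{P}}(ix,\sigma)$. By L\'evy's continuity theorem, $W_N$ converges weakly to a probability measure $W$ with this characteristic function. That function is integrable by Proposition \ref{L1}, so the inversion formula shows that $W$ has the continuous density $\mathcal{M}_{\sigma,\mathcal{P}}(u)/\sqrt{2\pi}$ (see \cite[\S26]{bill} for both results). In particular $\mathcal{M}_{\sigma,\mathcal{P}}\ge0$, and the theorem holds for bounded continuous $\Psi$.

Finally, let $\Psi$ be bounded and continuous almost everywhere; we may suppose that it is real-valued. Its lower and upper semicontinuous envelopes $\Psi_-\le\Psi\le\Psi_+$ agree almost everywhere, and hence $W$-almost everywhere. Weak convergence gives
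\[
\int\Psi_-\,dW\le\liminf_{N\to\infty}\int\Psi\,dW_N\le\limsup_{N\to\infty}\int\Psi\,dW_N\le\int\Psi_+\,dW .
\]
Both ends equal $\int\Psi\,dW$, which proves Theorem \ref{main}. \qed

\end{document}
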